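\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\DeclareMathOperator{\csch}{csch}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\od}{\mathrm{od}}
\allowdisplaybreaks[1]

\begin{document}
\title[The Kaneko--Tsumura conjecture on double $T$-values]{The period polynomial conjecture of Kaneko and Tsumura and all motivic relations among double $T$-values of even weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, M. Kaneko and H. Tsumura conjectured that certain period polynomials of levels two and four give linear relations among double $T$-values and double $\tT$-values of even weight, and they predicted the number of independent relations. We prove the conjectured relations, and we show that the predicted numbers are exact for the motivic values. For double $T$-values, the period polynomials give only about half of the relations; we find one explicit identity that gives all of them. We also show that every double zeta value is a linear combination of multiple $T$-values.
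\end{abstract}
\maketitle

\section{Introduction}\label{se:intro}
For positive integers $k_{1},\dots,k_{d}$ with $k_{d}>1$, the multiple $T$-value of Kaneko and Tsumura \cite{KT1} is
\[T(k_{1},\dots,k_{d})\coloneqq 2^{d}\sum_{\substack{0<m_{1}<\cdots<m_{d}\\ m_{j}\equiv j \bmod 2}}\frac{1}{m_{1}^{k_{1}}\cdots m_{d}^{k_{d}}}.\]
Its weight is $k_{1}+\cdots+k_{d}$ and its depth is $d$. These numbers span a $\Q$-algebra $\mathcal{T}$. In \cite{KT2}, the same authors introduced a variant of level four, which in depth two is
\[\tT(r,s)\coloneqq 4\sum_{\substack{0<m<n\\ m\text{ odd},\ n\text{ even}}}\frac{(-1)^{n/2-1}}{m^{r}n^{s}}\qquad (r,s\ge 1).\]
Throughout the paper, $k\ge 4$ is an even integer and $w\coloneqq k-2$. There are $k-2$ double $T$-values and $k-1$ double $\tT$-values of weight $k$.

Gangl, Kaneko and Zagier \cite{GKZ} proved that period polynomials of cusp forms on $\mathrm{SL}_{2}(\mathbb{Z})$ give relations among double zeta values. There are analogues at level two \cite{KTa} and, for colored double zeta values, at general level \cite{H1}. Kaneko and Tsumura found experimentally an analogue for $T$ and $\tT$. To state it, let $B_{l}$ be the Bernoulli numbers and put $B_{n}^{0}(X)\coloneqq\sum_{l\text{ even}}\binom{n}{l}B_{l}X^{n-l}$. For $N\in\{2,4\}$ and $1\le j\le w/2$, define
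\begin{align*}
S_{N,k,j}(X)&\coloneqq \frac{N^{k-2j-1}}{k-2j}X^{w}B^{0}_{k-2j}\Bigl(\frac{1}{NX}\Bigr)-\frac{1}{2j}B^{0}_{2j}(X)\\
&\qquad-\frac{kB_{2j}B_{k-2j}}{2j(k-2j)B_{k}}\left(\frac{1-2^{-2j}}{1-2^{-k}}\,\frac{X^{w}}{N}-\frac{1-2^{-k+2j}}{1-2^{-k}}\,\frac{1}{N^{2j}}\right).
\end{align*}
These polynomials come from the computation of period polynomials of cusp forms on $\Gamma_{0}(N)$ by Fukuhara and Yang \cite{FY}. Put
\[P_{N,k,j}(X)\coloneqq(2-2X)^{w}S_{N,k,j}\Bigl(\frac{X+1}{2-2X}\Bigr).\]
For a polynomial $P$ of degree at most $w$, define $P^{\pm}$ and $a_{l}(P)$ by
\[P^{\pm}(X)\coloneqq\frac{P(X)\pm P(-X)}{2},\qquad P(X+1)=\sum_{l=0}^{w}a_{l}(P)\binom{w}{l}X^{l}.\]
Let $V^{\pm}_{N,k}$ be the $\Q$-span of the polynomials $P^{\pm}_{N,k,j}$ with $1\le j\le w/2$.

\begin{conjecture*}[Kaneko--Tsumura {\cite[Conjecture 2.12]{KT2}}]
For $N\in\{2,4\}$ and $1\le j\le w/2$,
\begin{equation}\label{eq:KT}
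\sum_{l=0}^{w}a_{l}(P^{+}_{N,k,j})\,\tT(l+1,k-l-1)=0,\qquad
\sum_{l=0}^{w-1}a_{l}(P^{-}_{N,k,j})\,T(l+1,k-l-1)=0.
\end{equation}
The space $V^{+}_{4,k}$ has dimension $\lfloor (k-2)/4\rfloor$, and this is the number of independent relations among double $\tT$-values of weight $k$. The number of independent relations among double $T$-values of weight $k$ is $k/2-2$.
\end{conjecture*}

The conjecture is also discussed in Tasaka's survey \cite[Section 4.3]{Ta}. Motivated by it, Kina \cite{Ki} introduced double Eisenstein series attached to the $\tT$-values and connected them with modular forms of level four.

Our first theorem proves the relations and determines all four spaces $V^{\pm}_{N,k}$.

\begin{theorem}\label{th:period}
The relations \eqref{eq:KT} hold. Moreover, $V^{+}_{2,k}\subset V^{+}_{4,k}$, $V^{-}_{2,k}=V^{-}_{4,k}$, and
\[\dim V^{+}_{4,k}=\Bigl\lfloor\frac{k-2}{4}\Bigr\rfloor,\qquad \dim V^{+}_{2,k}=\Bigl\lfloor\frac{k-2}{6}\Bigr\rfloor,\qquad \dim V^{-}_{4,k}=\Bigl\lfloor\frac{k}{4}\Bigr\rfloor-1.\]
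\end{theorem}

Thus $\lfloor(k-2)/4\rfloor$ of the predicted relations among double $T$-values are not explained by \eqref{eq:KT}. Our second theorem supplies them. Let $\mathcal{P}$ be the space of homogeneous polynomials of degree $w$ in two variables over $\Q$. We call such a polynomial \emph{even} or \emph{odd} if it is so in each variable, and we write $G^{\od}$ for the odd part of $G$. We use the same notation over other coefficient rings. Put
\[G_{k}(x,y)\coloneqq\sum_{\substack{r+s=k\\ r\ge1,\ s\ge2}}T(r,s)x^{r-1}y^{s-1}.\]

\begin{theorem}\label{th:identity}
We have
\begin{align}\label{eq:identity}
&G_{k}(u+v,2u)-G_{k}(u+v,2v)+G_{k}^{\od}(u,v)-G_{k}^{\od}(v,u)\\ \nonumber
&\qquad=\sum_{\substack{r+s=k\\ r,s\ge 2\ \mathrm{even}}}T(r)T(s)\,(u+v)^{r-1}(u^{s-1}-v^{s-1}).
\end{align}
The coefficients on the right-hand side lie in $\Q\pi^{k}$. Eliminating $\pi^{k}$ gives exactly $k/2-2$ independent linear relations among the double $T$-values of weight $k$.
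\end{theorem}

The case $v=0$ is the weighted sum formula of \cite[Theorem 3.2]{KT1}. For $k=6$, the coefficients of $u^{4}$ and $u^{3}v$ give
\begin{align*}
16T(1,5)+8T(2,4)+4T(3,3)+2T(4,2)&=2T(2)T(4),\\
7T(2,4)+8T(3,3)+5T(4,2)&=3T(2)T(4).
\end{align*}

The remaining assertion of the conjecture is that there are no other relations. For the real numbers, this is a linear independence statement for periods, and we do not prove it. We prove it for the motivic values $T^{\mm}(r,s)$ and $\tT^{\mm}(r,s)$, which are defined in Section \ref{se:motivic}. The statement for real numbers therefore follows from Grothendieck's period conjecture.

\begin{theorem}\label{th:motivic}
\leavevmode
\begin{enumerate}
\item The $\Q$-linear relations among the $\tT^{\mm}(r,s)$ of weight $k$ are exactly those given by $V^{+}_{4,k}$. These values span a space of dimension $k-1-\lfloor(k-2)/4\rfloor$.
\item The $\Q$-linear relations among the $T^{\mm}(r,s)$ of weight $k$ are exactly those given by Theorem \ref{th:identity}. These values span a space of dimension $k/2$.
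\item Every double zeta value of weight $k$ is a $\Q$-linear combination of double $T$-values of weight $k$.
\end{enumerate}
\end{theorem}

Part (3) is unconditional. It bears on another conjecture of Kaneko and Tsumura \cite[Conjecture 5.1]{KT1}, which says that both $\mathcal{T}$ and the space of Hoffman's multiple $t$-values contain all multiple zeta values. Murakami \cite{M} proved the assertion for $t$-values, and Xu and Zhao \cite{XZ} studied which individual $T$-values of small depth are combinations of multiple zeta values. Single zeta values clearly lie in $\mathcal{T}$. Hence part (3) and the parity theorem \cite{IKZ} show that $\mathcal{T}$ contains all double zeta values and all triple zeta values of even weight. We do not prove the inclusion in general depth.

Theorems \ref{th:period}, \ref{th:identity} and \ref{th:motivic} are proved in Sections \ref{se:period}, \ref{se:identity} and \ref{se:motivic}, respectively.

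\section{Proof of Theorem \ref{th:period}}\label{se:period}
We first reduce \eqref{eq:KT} to identities between rational numbers, and then prove these by solving difference equations.

\subsection{Outline of proof of Theorem \ref{th:period}}
We identify $P(X)$ with $P(X,Y)\coloneqq Y^{w}P(X/Y)\in\mathcal{P}$. Let $\mathcal{E}\subset\mathcal{P}$ be the space of even polynomials, which has dimension $k/2$. The substitution
\begin{equation}\label{eq:PR}
P(X,Y)=R(X+Y,Y-X)
\end{equation}
is a bijection between the polynomials $R\in\mathcal{E}$ and the symmetric polynomials $P\in\mathcal{P}$. Under it, $P^{+}$ and $P^{-}$ correspond to the symmetric and antisymmetric parts of $R$.

Fix $j$ and put
\[m=2j-1,\quad n=w-m,\quad p=2^{m+1},\quad q=2^{n+1},\quad \beta_{l}=\frac{B_{l+1}}{l+1}.\]
Thus $m$ and $n$ are odd and $pq=2^{k}$. For $c\in\{1,2\}$, define
\[A_{m}^{c}(x,y)\coloneqq\frac{c^{m}y^{w}}{m+1}B^{0}_{m+1}\Bigl(\frac{x}{cy}\Bigr)\in\mathcal{E}.\]
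Under \eqref{eq:PR}, the polynomial $2^{-n}P_{N,k,j}$ corresponds to $R_{N,j}(x,y)\coloneqq2^{-n}S_{N,k,j}(x,2y)$. By the definition of $S_{N,k,j}$,
\begin{equation}\label{eq:R}
R_{N,j}(x,y)=A^{N/2}_{n}(y,x)-A^{2}_{m}(x,y)-\frac{\beta_{m}\beta_{n}}{(2^{k}-1)\beta_{k-1}}\,C_{N}(x,y),
\end{equation}
where
\[C_{4}=\frac{p-1}{2}x^{w}-\frac{q-1}{2}y^{w},\qquad C_{2}=(p-1)x^{w}-\frac{p(q-1)}{2}y^{w}.\]

For a power series $F(s,t)$ and $R\in\mathcal{P}$, put $\langle F,R\rangle\coloneqq R(\partial_{s},\partial_{t})F|_{s=t=0}$. We use the two series
\[F_{+}\coloneqq\frac{2}{\cosh s+\cosh t},\qquad F_{-}\coloneqq\frac{\cosh s-\cosh t}{\cosh s+\cosh t},\]
and we put $\mathcal{E}_{0}\coloneqq\{R\in\mathcal{E}\mid\langle F_{+},R\rangle=\langle F_{-},R\rangle=0\}$.

\begin{lemma}\label{le:product}
Let $R\in\mathcal{E}$, and define $P$ by \eqref{eq:PR}. Then
\begin{align*}
\sum_{l=0}^{w}a_{l}(P^{+})\,\tT(l+1,k-l-1)&=-\frac{(\pi i)^{k}}{8\,w!}\langle F_{+},R\rangle,\\
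\sum_{l=0}^{w-1}a_{l}(P^{-})\,T(l+1,k-l-1)&=\frac{(\pi i)^{k}}{8\,w!}\langle F_{-},R\rangle.
\end{align*}
\end{lemma}

\begin{lemma}\label{le:vanish}
Every $R_{N,j}$ lies in $\mathcal{E}_{0}$. Moreover, $\mathcal{E}=\mathcal{E}_{0}\oplus\mathcal{B}$, where $\mathcal{B}\coloneqq\Q x^{w}+\Q y^{w}$.
\end{lemma}

\begin{lemma}\label{le:span}
Let $\mathcal{R}_{N}$ be the span of the $R_{N,j}$. Then $\mathcal{R}_{4}=\mathcal{E}_{0}$ and $\dim\mathcal{R}_{2}=\lfloor k/4\rfloor-1$. The only symmetric element of $\mathcal{R}_{2}$ is $0$. The antisymmetric elements of $\mathcal{R}_{2}$ form a space of dimension $s_{k}$, the dimension of the space of cusp forms of weight $k$ on $\mathrm{SL}_{2}(\mathbb{Z})$.
\end{lemma}

Lemmas \ref{le:product} and \ref{le:vanish} give \eqref{eq:KT}. Since $F_{+}$ is symmetric and $F_{-}$ is antisymmetric, the decomposition $\mathcal{E}=\mathcal{E}_{0}\oplus\mathcal{B}$ is preserved by the exchange of $x$ and $y$. The symmetric and antisymmetric parts of $\mathcal{E}$ have dimensions $\lfloor w/4\rfloor+1$ and $\lfloor k/4\rfloor$, and those of $\mathcal{B}$ have dimension one. By Lemma \ref{le:span}, the spaces $V^{\pm}_{4,k}$ correspond to the two parts of $\mathcal{E}_{0}$. This gives their dimensions and the inclusions $V^{\pm}_{2,k}\subset V^{\pm}_{4,k}$. The same lemma gives
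\[\dim V^{-}_{2,k}=\lfloor k/4\rfloor-1,\qquad \dim V^{+}_{2,k}=\lfloor k/4\rfloor-1-s_{k}.\]
The last number equals $\lfloor(k-2)/6\rfloor$: the two agree for $4\le k\le14$, and both increase by $2$ when $k$ increases by $12$. Theorem \ref{th:period} therefore follows from the three lemmas.

\subsection{Proof of Lemma \ref{le:product}}
The iterated integral expression of $\tT$ \cite{KT2}, written in logarithmic coordinates, is
\[\tT(r,s)=\iint_{0<Y<X}\frac{(X-Y)^{r-1}}{(r-1)!}\,\frac{Y^{s-1}}{(s-1)!}\,\frac{dX\,dY}{\cosh X\cosh Y}.\]
The same formula holds for $T(r,s)$ with $\sinh$ in place of $\cosh$ \cite{KT1}. Hence $w!$ times the two sums in the lemma are the integrals of
\[\frac{P^{+}(X,Y)}{\cosh X\cosh Y}\qquad\text{and}\qquad\frac{P^{-}(X,Y)}{\sinh X\sinh Y}\]
over $0<Y<X$. Both integrands are symmetric, so we may integrate over $(0,\infty)^{2}$ and divide by $2$. For $|u|<1$, we have
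\[\int_{0}^{\infty}\frac{\cosh uX}{\cosh X}\,dX=\frac{\pi}{2}\sec\frac{\pi u}{2},\qquad\int_{0}^{\infty}\frac{\sinh uX}{\sinh X}\,dX=\frac{\pi}{2}\tan\frac{\pi u}{2}.\]
The two integrals are therefore the values at $u=v=0$ of
\[\frac{\pi^{2}}{8}P(\partial_{u},\partial_{v})\sec\frac{\pi u}{2}\sec\frac{\pi v}{2}\qquad\text{and}\qquad\frac{\pi^{2}}{8}P(\partial_{u},\partial_{v})\tan\frac{\pi u}{2}\tan\frac{\pi v}{2}.\]
Here we have replaced $P^{\pm}$ by $P$, which is allowed by parity. Put $u=s-t$ and $v=s+t$. Then $P(\partial_{u},\partial_{v})=R(\partial_{s},\partial_{t})$, and the two trigonometric products become $F_{+}(\pi is,\pi it)$ and $-F_{-}(\pi is,\pi it)$. This proves the lemma. \qed

\subsection{Proof of Lemma \ref{le:vanish}}
For a Laurent series $M(s,t)$, let $M_{m,n}$ denote $m!\,n!$ times its coefficient of $s^{m}t^{n}$.

\begin{lemma}\label{le:average}
For $H\in s^{-1}\Q[[s,t]]$, put
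\[F=H(s,t+\tfrac{c}{2}s)-H(s,t-\tfrac{c}{2}s),\qquad M=\tfrac12\bigl(H(s,t+\tfrac{c}{2}s)+H(s,t-\tfrac{c}{2}s)\bigr).\]
Then $F$ is a power series and $\langle F,A^{c}_{m}\rangle=M_{m,n}$.
\end{lemma}
\begin{proof}
From $\sum_{l}B^{0}_{l}(X)z^{l}/l!=\frac{z}{2}\coth(\frac{z}{2})e^{Xz}$ we obtain $\int_{-1/2}^{1/2}B^{0}_{m+1}(X)\,dX=2^{-m-1}$ and
\begin{equation}\label{eq:difference}
A^{c}_{m}(x+\tfrac{c}{2}y,y)-A^{c}_{m}(x-\tfrac{c}{2}y,y)=\tfrac12\bigl((x+\tfrac{c}{2}y)^{m}+(x-\tfrac{c}{2}y)^{m}\bigr)y^{n}.
\end{equation}
If $H$ is a power series, then $\langle H(s,t+\gamma s),R\rangle=\langle H,R(x+\gamma y,y)\rangle$, and the assertion follows from \eqref{eq:difference}. Only the part of $H$ of total degree $w$ matters, so it remains to treat $H=t^{w+1}/s$. In this case $F=(w+1)\int_{-c/2}^{c/2}(t+\gamma s)^{w}d\gamma$, and
\[\langle F,A^{c}_{m}\rangle=(w+1)!\int_{-c/2}^{c/2}A^{c}_{m}(\gamma,1)\,d\gamma=\frac{(w+1)!}{m+1}\Bigl(\frac{c}{2}\Bigr)^{m+1}=M_{m,n}.\qedhere\]
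\end{proof}

Put $h(z)=\tanh(z/2)$. The coefficients of $z^{m}/m!$ in $\coth z$, $\csch z$ and $h(z)$ are
\begin{equation}\label{eq:coeff}
p\beta_{m},\qquad(2-p)\beta_{m},\qquad(2p-2)\beta_{m},
\end{equation}
respectively. We also have
\begin{gather*}
h(t+s)-h(t-s)=F_{+}\sinh s,\qquad h(t+s)+h(t-s)=F_{+}\sinh t,\\
F_{-}=F_{+}\cosh s-1=1-F_{+}\cosh t.
\end{gather*}
Since $F_{+}(s,0)=2h'(s)$, it follows that
\begin{equation}\label{eq:boundary}
\langle F_{+},x^{w}\rangle=\langle F_{+},y^{w}\rangle=-\langle F_{-},x^{w}\rangle=\langle F_{-},y^{w}\rangle=4(2^{k}-1)\beta_{k-1}\neq0.
\end{equation}
This proves $\mathcal{E}=\mathcal{E}_{0}\oplus\mathcal{B}$.

Constants pair to zero with $\mathcal{P}$. We can therefore compute $\langle F_{\pm},A^{2}_{m}(x,y)\rangle$ by applying Lemma \ref{le:average} with $c=2$ to
\[H_{+}=h(t)\csch s,\qquad H_{-}=h(t)\coth s.\]
After exchanging the roles of the two variables, we compute $\langle F_{\pm},A^{2}_{n}(y,x)\rangle$ in the same way from
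\[K_{+}=h(s)\csch t,\qquad K_{-}=-h(s)\coth t.\]
The result is $\langle F_{\pm},A^{2}_{n}(y,x)-A^{2}_{m}(x,y)\rangle=(M_{\pm})_{m,n}$, where
\begin{align*}
M_{+}&=\tfrac12F_{+}\,(\sinh s\csch t-\sinh t\csch s)=\coth s\csch t-\csch s\coth t,\\
M_{-}&=-\tfrac12F_{+}\,(\sinh s\coth t+\sinh t\coth s)=\csch s\csch t-\coth s\coth t.
\end{align*}
For $A^{1}_{n}(y,x)$, we use $K_{\pm}(s+t/2,t)+K_{\pm}(s-t/2,t)$ with $c=1$. This leaves the series $F$ of Lemma \ref{le:average} unchanged and adds $K_{\pm}$ to the series $M$. By \eqref{eq:coeff}, the numbers
\[\langle F_{\pm},A^{N/2}_{n}(y,x)-A^{2}_{m}(x,y)\rangle/(\beta_{m}\beta_{n})\]
are therefore given by the following table:
\[\begin{array}{c|cc}
&F_{+}&F_{-}\\ \hline
N=4&2p-2q&4-2p-2q\\
N=2&6p-2pq-4&4-2p-2pq
\end{array}\]
By \eqref{eq:boundary}, the numbers $\langle F_{\pm},C_{N}\rangle/((2^{k}-1)\beta_{k-1})$ are given by the same table. Hence \eqref{eq:R} gives $\langle F_{\pm},R_{N,j}\rangle=0$. \qed

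\subsection{Proof of Lemma \ref{le:span}}
Put $c=N/2$, and consider the involutions
\[\rho(x,y)=(2y-x,y),\qquad\rho_{c}(x,y)=(x,cx-y).\]
We have $\rho\rho_{2}(x,y)=(x,y)+2(x-y)(1,1)$. Consequently,
\begin{equation}\label{eq:parabolic}
\text{the elements of $\mathcal{P}$ invariant under $\rho$ and $\rho_{2}$ form the line $\Q(x-y)^{w}$.}
\end{equation}
In the coordinates $y$ and $x-y$, the involution $\rho$ changes one sign and $\rho_{1}$ exchanges the coordinates. Hence $\rho$ and $\rho_{1}$ commute on $\mathcal{P}$, and their common invariants have dimension $\lfloor w/4\rfloor+1$.

For an odd polynomial $g=\sum_{m}g_{m}x^{m}y^{w-m}$, put
\[A_{g}=\sum_{m}g_{m}A^{2}_{m}(x,y),\qquad A'_{g}=\sum_{m}g_{m}A^{c}_{w-m}(y,x).\]
By \eqref{eq:difference}, the polynomial $A_{g}-g/2$ is $\rho$-invariant. An even $\rho$-invariant polynomial is invariant under $x\mapsto x+2y$, so it is a multiple of $y^{w}$. Thus the $\rho$-invariant polynomials with odd part $-g/2$ are exactly the elements of $A_{g}-g/2+\Q y^{w}$. Likewise, the $\rho_{c}$-invariant ones are the elements of $A'_{g}-g/2+\Q x^{w}$.

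By \eqref{eq:R} and Lemma \ref{le:vanish}, the space $\mathcal{R}_{N}$ is isomorphic to the image of the map $g\mapsto A'_{g}-A_{g}\in\mathcal{E}/\mathcal{B}$. The preceding paragraph identifies the kernel of this map with the space of common invariants of $\rho$ and $\rho_{c}$. Therefore
\[\dim\mathcal{R}_{4}=\frac{w}{2}-1=\dim\mathcal{E}_{0},\qquad\dim\mathcal{R}_{2}=\frac{w}{2}-\Bigl\lfloor\frac{w}{4}\Bigr\rfloor-1=\Bigl\lfloor\frac{k}{4}\Bigr\rfloor-1.\]

The same paragraph shows that $R\in\mathcal{E}$ lies in $\mathcal{R}_{2}+\mathcal{B}$ if and only if it is the sum of a $\rho$-invariant and a $\rho_{1}$-invariant polynomial. Put
\[R_{1}=R(x,y),\qquad R_{2}=R(x,x-y),\qquad R_{3}=R(y,x-y).\]
Since $\rho$ and $\rho_{1}$ commute on $\mathcal{P}$, the condition says that $R_{1}-R_{2}$ is $\rho$-invariant. Note that $R_{3}$ is always $\rho$-invariant, and that the exchange of $x$ and $y$ conjugates $\rho$ to $\rho_{2}$.

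\textbf{Symmetric $R$.} Suppose that the condition holds. Then $R_{1}-R_{2}-R_{3}$ is symmetric and $\rho$-invariant, so it equals $\alpha(x-y)^{w}$ for some $\alpha$ by \eqref{eq:parabolic}. Applying $\rho_{1}$ gives $R_{2}-R_{1}-R_{3}=\alpha y^{w}$. Adding the two equations shows that $R\in\mathcal{B}$. Hence $\mathcal{R}_{2}$ has no nonzero symmetric element.

\textbf{Antisymmetric $R$.} The polynomial $R_{1}-R_{2}+R_{3}$ is antisymmetric. By \eqref{eq:parabolic}, it is $\rho$-invariant if and only if it is zero. Thus the antisymmetric elements of $\mathcal{R}_{2}+\mathcal{B}$ are the even solutions of
\[R(x,y)+R(y,x)=0,\qquad R(x,y)+R(y,x-y)+R(x-y,x)=0.\]
These are the period relations for $\mathrm{SL}_{2}(\mathbb{Z})$. By the Eichler--Shimura theorem, their even solutions form a space of dimension $s_{k}+1$; see \cite{KZ}. Its intersection with $\mathcal{E}_{0}$ is a complement to the line $\Q(x^{w}-y^{w})$, and so has dimension $s_{k}$. \qed

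\section{Proof of Theorem \ref{th:identity}}\label{se:identity}
We split a sum over positive and negative integers according to the absolute values of the summation variables. Bilateral sums are a familiar source of parity relations; see \cite{Bo} and \cite{H2}. They are also used in \cite{KT1} to prove a sum formula for $T$-values.

\subsection{Proof of equation \eqref{eq:identity}}
Let $|u|,|v|<1/4$ and $u\neq0$. Put $G=\sum_{k\ge4\text{ even}}G_{k}$ and
\[\theta(x)\coloneqq\sum_{r\ge2\text{ even}}T(r)x^{r-1}=\sum_{l>0\text{ odd}}\frac{2x}{l^{2}-x^{2}}=\frac{\pi}{2}\tan\frac{\pi x}{2}.\]
In the following sums, $l$ and $l'$ are integers of opposite parity with $|l|,|l'|\le L$. Define
\begin{align*}
Z_{L}&\coloneqq\sum_{l,l'}\frac{1}{(l+l'-u-v)(l-u)},\qquad W_{L}\coloneqq\sum_{|l|<|l'|}\frac{1}{(l-u)(l'-v)},\\
U_{L}&\coloneqq\sum_{|l'|<|l|}\frac{1}{(l+l'-u-v)(l-u)}-\sum_{|l|<|l'|}\frac{1}{(l+l'-u-v)(l'-v)}.
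\end{align*}
Since $|l|\neq|l'|$, partial fractions give $Z_{L}=U_{L}+W_{L}$. We compute the three limits as $L\to\infty$.

In $U_{L}$, put $m=|l+l'|$ and let $n$ be the larger of $|l|$ and $|l'|$. Then
\[U_{L}=\sum_{\varepsilon=\pm1}\sum_{n=1}^{L}\sum_{\substack{0<m<2n\\ m\text{ odd}}}\frac{1}{m-\varepsilon(u+v)}\left(\frac{2}{2n-2\varepsilon u}-\frac{2}{2n-2\varepsilon v}\right).\]
This series converges absolutely as $L\to\infty$, and the sum over $\varepsilon$ selects the even weights. Hence
\begin{equation}\label{eq:U}
\lim U_{L}=G(u+v,2u)-G(u+v,2v).
\end{equation}

In $W_{L}$, the terms with $l=0$ contribute $-\theta(v)/u$ to the limit. The other terms combine to
\[\sum_{0<l<l'}\frac{2u}{l^{2}-u^{2}}\cdot\frac{2v}{l'^{2}-v^{2}}.\]
The part with $l$ odd tends to $G^{\od}(u,v)$. The part with $l$ even tends to
\[\Bigl(\frac{1}{u}-\frac{\pi}{2}\cot\frac{\pi u}{2}\Bigr)\theta(v)-G^{\od}(v,u),\]
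as one sees by adding and subtracting the terms with $l>l'>0$. Hence
\begin{equation}\label{eq:W}
\lim W_{L}=G^{\od}(u,v)-G^{\od}(v,u)-\frac{\pi}{2}\cot\frac{\pi u}{2}\,\theta(v).
\end{equation}

Finally, put $m=l+l'$ in $Z_{L}$ and compare it with
\[Z'_{L}\coloneqq\sum_{|l|\le L}\ \sum_{\substack{|m|\le L\\ m\text{ odd}}}\frac{1}{(m-u-v)(l-u)}\longrightarrow-\pi\cot(\pi u)\,\theta(u+v).\]
The difference $Z_{L}-Z'_{L}$ is a signed sum over the pairs $(l,m)$ with $|l|\le L$ and $m$ odd for which exactly one of the inequalities $|m|\le L$ and $|m-l|\le L$ holds. Such a pair has $l\neq0$ and $\max(|l|,|m|)>L/2$. There are $O(\mu)$ such pairs with $\min(|l|,|m|)=\mu$. For each of them, the first derivatives of the summand in $u$ and $v$ are $O(\mu^{-2}L^{-1})$, uniformly on $|u|,|v|<1/4$. The first derivatives of $Z_{L}-Z'_{L}$ are therefore $O(L^{-1}\log L)$. The limit of $Z_{L}$ exists by \eqref{eq:U} and \eqref{eq:W}, so
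\begin{equation}\label{eq:Z}
\lim Z_{L}=-\pi\cot(\pi u)\,\theta(u+v)+\text{constant}.
\end{equation}

The addition formula for the tangent gives
\[\frac{\pi}{2}\cot\frac{\pi u}{2}\,\theta(v)-\pi\cot(\pi u)\,\theta(u+v)=\theta(u+v)\bigl(\theta(u)-\theta(v)\bigr)-\frac{\pi^{2}}{4}.\]
Combining this with \eqref{eq:U}, \eqref{eq:W} and \eqref{eq:Z}, and taking the homogeneous part of degree $w$, we obtain \eqref{eq:identity}.

\subsection{The number of relations}
For $Q\in\mathcal{P}$, put
\[\Psi(Q)\coloneqq Q(u+v,2u)-Q(u+v,2v)+Q^{\od}(u,v)-Q^{\od}(v,u).\]
This is an antisymmetric polynomial. For $a,b\ge0$ with $a+b=w/2$, direct substitution gives
\begin{equation}\label{eq:Psi}
\Psi\bigl(x^{2a}(y-x)^{2b}\bigr)=\bigl((u^{2a}-v^{2a})(u-v)^{2b}\bigr)^{\od}.
\end{equation}
In particular, $\Psi(x^{w})=\Psi((y-x)^{w})=0$.

\begin{lemma}\label{le:surjective}
The image of $\Psi$ is the space of all antisymmetric polynomials in $\mathcal{P}$, which has dimension $k/2-1$.
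\end{lemma}
\begin{proof}
The $w/2$ polynomials $(u^{2a}-v^{2a})(u-v)^{2b}$ with $a\ge1$ have distinct orders of vanishing along $u=v$. They therefore form a basis of the antisymmetric polynomials. By \eqref{eq:Psi}, the image contains all odd antisymmetric polynomials.

Now let $J\in\mathcal{P}$ be odd and put $Q(x,y)=J(x,y-x)$. Then $\Psi(Q)$ differs from $2J(u+v,u-v)$ by an odd antisymmetric polynomial. Every antisymmetric polynomial has the form $2J(u+v,u-v)$, which proves the lemma.
\end{proof}

Since $\Psi(x^{w})=0$, the lemma shows that the coefficients of $\Psi(G_{k})$ span a space of dimension $k/2-1$ of linear forms in the symbols $T(r,s)$ with $s\ge2$. By \eqref{eq:identity}, each of these forms takes a value in $\Q\pi^{k}$. The coefficient of $u^{w}$ takes a positive value. Hence the forms with value zero make up a space of dimension $k/2-2$. This completes the proof of Theorem \ref{th:identity}.

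\section{Proof of Theorem \ref{th:motivic}}\label{se:motivic}
We compute the action of the motivic Galois group on the generating polynomials and determine its rank.

\subsection{Motivic iterated integrals}
We recall the facts that we need from \cite{DG}, \cite{D}, \cite{Go}, \cite{Br} and \cite{Gl}. Let $N\in\{2,4\}$, and let $\mu_{N}$ be the group of $N$-th roots of unity. The motivic iterated integrals $I^{\mm}(0;z_{1},\dots,z_{l};1)$ with $z_{j}\in\{0\}\cup\mu_{N}$, together with $\mathbb{L}=(2\pi i)^{\mm}$, generate a $\Q$-algebra $\mathcal{H}_{N}$ graded by weight. They satisfy the shuffle product formula. The period homomorphism sends them to the regularized iterated integrals of the forms $dt/(t-z_{j})$. Put $\ell_{n}(z)\coloneqq-I^{\mm}(0;z^{-1},\{0\}^{n-1};1)$, the motivic polylogarithm.

The Lie algebra of the unipotent motivic Galois group has generators $\sigma_{n}$, where $n\ge1$ is odd if $N=2$ and arbitrary if $N=4$. Each $\sigma_{n}$ acts on $\mathcal{H}_{N}$ as a derivation that lowers the weight by $n$. The following statements hold.
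\begin{enumerate}
\item[(a)] The elements of weight $l$ killed by all $\sigma_{n}$ form the line $\Q\mathbb{L}^{l}$.
\item[(b)] We have $\sigma_{n}\ell_{l}(z)=0$ for $l\neq n$. The generators can be normalized so that $\sigma_{n}\ell_{n}(z)$ is given by
\[\begin{array}{c|ccc}
&z=1&z=-1&z=\pm i\\ \hline
n=1&0&-1&-1/2\\
n\ge3\text{ odd}&2^{n-1}&1-2^{n-1}&2^{-n}(1-2^{n-1})\\
n\text{ even}&0&0&\pm1
\end{array}\]
Moreover, $\ell_{n}(1)$ is a rational multiple of $\ell_{n}(-1)$.
\item[(c)] (Goncharov's formula.) With $z_{0}=0$ and $z_{l+1}=1$, we have
\begin{align*}
\sigma_{n}I^{\mm}(0;z_{1},\dots,z_{l};1)=\sum_{j=0}^{l-n}&\bigl(\gamma(z_{j+1},\dots,z_{j+n};z_{j+n+1})-\gamma(z_{j+1},\dots,z_{j+n};z_{j})\bigr)\\
&\times I^{\mm}(0;z_{1},\dots,z_{j},z_{j+n+1},\dots,z_{l};1).
\end{align*}
Here $\gamma(\mathbf{z};z)\in\Q$ is the value of $\sigma_{n}$ on the iterated integral of the word $\mathbf{z}$ from $0$ to $z$. It vanishes if $z=0$ or $\mathbf{z}=\{0\}^{n}$. For $z,z'\in\mu_{N}$ and $e+f=n-1$,
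\[\gamma(\{0\}^{e},z',\{0\}^{f};z)=(-1)^{e+1}\binom{n-1}{e}\sigma_{n}\ell_{n}(z/z').\]
\end{enumerate}

For $z_{1},z_{2}\in\mu_{N}$ and $\eta\in\{1,i\}$, define
\begin{align*}
\mathcal{I}(z_{1},z_{2})&\coloneqq\sum_{\substack{r+s=k\\ r,s\ge1}}I^{\mm}(0;z_{1},\{0\}^{r-1},z_{2},\{0\}^{s-1};1)\,x^{r-1}y^{s-1},\\
\mathcal{G}_{\eta}(x,y)&\coloneqq\sum_{\varepsilon_{1},\varepsilon_{2}=\pm1}\varepsilon_{1}\varepsilon_{2}\,\mathcal{I}(\varepsilon_{1}\eta,\varepsilon_{2}\eta).
\end{align*}
The values $T$ and $\tT$ are iterated integrals of $dt/t$ together with $2dt/(1-t^{2})$ and $2dt/(1+t^{2})$, respectively. Accordingly, $T^{\mm}(r,s)\in\mathcal{H}_{2}$ $(s\ge2)$ and $\tT^{\mm}(r,s)\in\mathcal{H}_{4}$ are defined as the coefficients of $x^{r-1}y^{s-1}$ in $\mathcal{G}_{1}$ and $-\mathcal{G}_{i}$. The motivic double zeta values are the coefficients with $s\ge2$ in $\mathcal{I}(1,1)$. We put $\ell^{\pm}_{n}(\eta)\coloneqq\ell_{n}(1/\eta)\pm\ell_{n}(-1/\eta)$.

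\begin{lemma}\label{le:coaction}
Let $n+n'=k$ with $n,n'\ge1$. Then
\begin{align}\label{eq:coI}
\sigma_{n}\mathcal{I}(z_{1},z_{2})&=\bigl(\sigma_{n}\ell_{n}(z_{2}/z_{1})\bigr)\,\ell_{n'}(1/z_{2})\,x^{n-1}y^{n'-1}\\ \nonumber
&\quad+\bigl(\sigma_{n}\ell_{n}(1/z_{2})\bigr)\,\ell_{n'}(1/z_{1})\,(y-x)^{n-1}x^{n'-1}\\ \nonumber
&\quad-\bigl(\sigma_{n}\ell_{n}(z_{1}/z_{2})\bigr)\,\ell_{n'}(1/z_{1})\,(y-x)^{n-1}y^{n'-1},
\end{align}
and consequently
\begin{align}\label{eq:coG}
\sigma_{n}\mathcal{G}_{\eta}&=\bigl(\sigma_{n}\ell^{-}_{n}(1)\bigr)\,\ell^{+}_{n'}(\eta)\,\bigl(x^{n-1}-(y-x)^{n-1}\bigr)y^{n'-1}\\ \nonumber
&\quad+\bigl(\sigma_{n}\ell^{-}_{n}(\eta)\bigr)\,\ell^{-}_{n'}(\eta)\,(y-x)^{n-1}x^{n'-1}.
\end{align}
\end{lemma}
\begin{proof}
We apply (c). A subword containing neither nonzero letter contributes zero. A subword containing both has $0$ on each side, since $n<k$, so it also contributes zero. A subword containing only the first nonzero letter contributes only if it is followed by $z_{2}$, and this gives the first term of \eqref{eq:coI}. A subword containing only the second nonzero letter gives the second term if it is followed by the endpoint $1$, and the third term if it is preceded by $z_{1}$. Summing over the signs gives \eqref{eq:coG}.
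\end{proof}

\subsection{Proof of part (1)}
We take $N=4$ and substitute $x=u$, $y=u+v$. For $P\in\mathcal{P}$, we have
\[\xi_{P}\coloneqq\sum_{l=0}^{w}a_{l}(P)\,\tT^{\mm}(l+1,k-l-1)=-\frac{1}{w!}P(\partial_{u},\partial_{v})\,\mathcal{G}_{i}(u,u+v).\]
We must show that $\xi_{P}=0$ if and only if $P\in V^{+}_{4,k}$.

By \eqref{eq:coG} and (b), the polynomial $\sigma_{n'}\sigma_{n}\mathcal{G}_{i}(u,u+v)$ is a nonzero constant times
\[u^{n'-1}v^{n-1}\quad(n\text{ even}),\qquad(u^{n-1}-v^{n-1})(u+v)^{n'-1}\quad(n\text{ odd}).\]
The first family spans the odd polynomials. The members of the second family with $n\ge3$ have distinct orders of vanishing along $u=-v$, so they span the antisymmetric polynomials. Hence $\xi_{P}=0$ implies that $P$ is even and symmetric.

Now let $P$ be even and symmetric. The shuffle product formula reads
\[\mathcal{G}_{i}(u,u+v)+\mathcal{G}_{i}(v,u+v)=\sum_{r+s=k}\ell^{-}_{r}(i)\,\ell^{-}_{s}(i)\,u^{r-1}v^{s-1}.\]
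It expresses $\xi_{P}$ as a combination of the products $\ell^{-}_{r}(i)\ell^{-}_{s}(i)$ with $r$ and $s$ odd. By (a) and (b), these products lie in $\Q\mathbb{L}^{k}$. Thus $\xi_{P}$ vanishes if and only if its period does. By Lemmas \ref{le:product} and \ref{le:span}, this happens exactly when $P\in V^{+}_{4,k}$. \qed

\subsection{Proof of parts (2) and (3)}
We take $N=2$. Let $\mathcal{D}\subset\mathcal{H}_{2}$ be the span of the coefficients of all $\mathcal{I}(\pm1,\pm1)$, and let $\mathcal{D}_{T}\subset\mathcal{D}$ be the span of the $T^{\mm}(r,s)$ with $s\ge2$. For $\xi\in\mathcal{D}$ and odd $n<k$, equation \eqref{eq:coI} shows that $\sigma_{n}\xi$ is a multiple of $\ell_{k-n}(-1)$. By (a) and (b), it follows that
\begin{equation}\label{eq:criterion}
\xi\in\Q\mathbb{L}^{k}\iff\sigma_{2b+1}\sigma_{2a+1}\xi=0\ \text{ for all $a,b\ge0$ with $a+b=w/2$}.
\end{equation}
By \eqref{eq:coG} and (b), we have $\sigma_{2b+1}\sigma_{2a+1}\mathcal{G}_{1}=(2^{2a+1}-1)\,Q_{a,b}$, where
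\[Q_{a,b}=\begin{cases}\bigl(x^{2a}-(y-x)^{2a}\bigr)y^{2b}+(2^{2b+1}-1)\,x^{2b}(y-x)^{2a}&(b\ge1),\\
2(y-x)^{w}-x^{w}&(b=0).\end{cases}\]

\begin{lemma}\label{le:Q}
We have $\Psi(Q_{a,b})=0$ for all $a,b$. The $w/2$ polynomials $Q_{a,b}$ with $a\ge1$ are linearly independent modulo $x^{w}$.
\end{lemma}
\begin{proof}
For $b=0$, the first assertion follows from \eqref{eq:Psi}. For $b\ge1$, put $\Delta=(u+v)^{2a}-(u-v)^{2a}$. The odd part of $(v-u)^{2a}$ is $-\Delta/2$. Hence
\begin{align*}
Q_{a,b}(u+v,2u)-Q_{a,b}(u+v,2v)&=4^{b}\Delta\,(u^{2b}-v^{2b}),\\
Q^{\od}_{a,b}(u,v)&=\tfrac12\Delta\,\bigl(v^{2b}-(2^{2b+1}-1)u^{2b}\bigr),
\end{align*}
and these formulas give $\Psi(Q_{a,b})=0$.

For the second assertion, substitute $x=u$, $y=u+v$. Since $Q_{w/2,0}=2v^{w}-u^{w}$, it suffices to show that the polynomials
\[(u^{2a}-v^{2a})(u+v)^{2b}+(2^{2b+1}-1)\,u^{2b}v^{2a}\qquad(a,b\ge1)\]
are independent modulo $u^{w}$ and $v^{w}$. Consider the square matrix of their coefficients at the monomials $u^{2b'}v^{2a'}$ with $a',b'\ge1$. In the first summand, the absolute values of the coefficients of the even monomials add up to at most $2\cdot2^{2b-1}$, which is less than $2^{2b+1}-1$. The matrix is therefore strictly diagonally dominant, and hence invertible.
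\end{proof}

By Lemma \ref{le:Q} and \eqref{eq:criterion}, the coefficients of $\Psi(\mathcal{G}_{1})$ lie in $\Q\mathbb{L}^{k}$. Since $\Psi(x^{w})=0$, they involve only the $T^{\mm}(r,s)$ with $s\ge2$. The period map is injective on $\Q\mathbb{L}^{k}$. Hence the $k/2-2$ relations of Theorem \ref{th:identity} hold for the motivic values, and the coefficient of $u^{w}$ shows that $\mathbb{L}^{k}\in\mathcal{D}_{T}$.

Consider the linear map
\[\Phi\colon\mathcal{D}\longrightarrow\Q^{w/2},\qquad\xi\longmapsto(\sigma_{2b+1}\sigma_{2a+1}\xi)_{a\ge1}.\]
The second assertion of Lemma \ref{le:Q} says that $\Phi$ maps $\mathcal{D}_{T}$ onto $\Q^{w/2}$. By \eqref{eq:coG}, the polynomial $\sigma_{1}\mathcal{G}_{1}$ involves only the monomial $x^{w}$, so $\sigma_{1}$ kills $\mathcal{D}_{T}$. By \eqref{eq:criterion}, the kernel of $\Phi$ on $\mathcal{D}_{T}$ is therefore $\Q\mathbb{L}^{k}$. Thus $\dim\mathcal{D}_{T}=w/2+1=k/2$. The space of relations among the $k-2$ generators has dimension $k/2-2$, so it is the space found in Theorem \ref{th:identity}. This proves part (2).

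Finally, let $\xi\in\mathcal{D}$ be a motivic double zeta value. By \eqref{eq:coI} and (b), we have $\sigma_{1}\xi=0$. Choose $\xi'\in\mathcal{D}_{T}$ with $\Phi(\xi')=\Phi(\xi)$. Then \eqref{eq:criterion} gives $\xi-\xi'\in\Q\mathbb{L}^{k}\subset\mathcal{D}_{T}$, so $\xi\in\mathcal{D}_{T}$. Taking periods proves part (3), and completes the proof of Theorem \ref{th:motivic}. \qed

\end{document}
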